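\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newcommand{\ehk}{e_{\mathrm{HK}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}

\begin{document}

\begin{center}
{\Large A Short Proof of the Watanabe-Yoshida Conjecture\\[4pt] up to Dimension 7}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the Watanabe-Yoshida conjecture in dimensions at most $7$, where the last case is due to Cox-Steib and Aberbach. The main tool measures the colength lost when powers of all the generators of a minimal reduction are added to $\m^{[q]}$. Combined with the usual volume estimate, it reduces dimensions $3$ through $7$ to a single table with six rows, which can be checked by hand. The facts needed about quadrics are proved directly, and no earlier case of the conjecture is assumed. A second table settles dimension $8$.
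\end{abstract}

\section{Introduction}

\subsection{The Watanabe-Yoshida Conjecture}

Let $(R,\m,\kappa)$ be a $d$-dimensional Noetherian local ring of characteristic $p>0$. Throughout, $q$ is a power of $p$, the ideal $I^{[q]}$ is generated by the $q$th powers of the elements of $I$, and $\lambda$ and $\mu$ denote length and minimal number of generators. By \cite{Mon83}, the Hilbert-Kunz multiplicity
\[
\ehk(R)=\lim_{q\to\infty}q^{-d}\lambda(R/\m^{[q]})
\]
exists. It is at least $1$, and among formally unmixed rings the value $1$ characterizes the regular ones \cite{WY00}. Watanabe and Yoshida \cite{WY05} predicted the next value. Put
\[
R_{p,d}=\kappa[[x_0,\dots,x_d]]/(x_0^2+\dots+x_d^2),\qquad \sec x+\tan x=1+\sum_{d\ge1}m_dx^d .
\]

\begin{conjecture}\label{conj}
Let $R$ be formally unmixed and not regular, with $d\ge1$, $p>2$ and $\kappa=\overline\kappa$. Then
\[
\ehk(R)\ge\ehk(R_{p,d})\ge 1+m_d .
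\]
For $d\geq2$, equality on the left forces $\widehat R\cong R_{p,d}$.\footnote{This clause is sometimes stated for $d=1$ as well, but there it is false: the node and the cusp both have $\ehk=2$.}
\end{conjecture}

The first inequality was proved for $d\le4$ in \cite{WY05}, for complete intersections by Enescu and Shimomoto \cite{ES05}, and for $d\le6$ or multiplicity at most $5$ by Aberbach and Enescu \cite{AE13}. Building on these cases, Cox-Steib and Aberbach \cite{CSA24} reached $d=7$. They use radical extensions, numerical optimization, and a formula for $\ehk(R_{p,7})$ obtained from the Han-Monsky algorithm \cite{HM93}. The equality clause for complete intersections was proved by Castillo-Rey \cite{CR25}, also with that algorithm. See \cite{CRM26} for a recent list of known cases.

The second inequality is suggested by the theorem of Gessel and Monsky \cite{GM10} that $\ehk(R_{p,d})\to1+m_d$ as $p\to\infty$. It was proved by Trivedi \cite{Tri23} for large $p$ and by Meng \cite{Men25} in general. Kahane \cite{Kah25} gave another proof, starting from the formula of Pak, Shapiro, Smirnov and Yoshida \cite{PSSY25}.

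\subsection{Main Results}

We give a new proof of the following theorem of \cite{CSA24}.

\begin{thm}\label{main}
Conjecture \ref{conj}, including its equality clause, is true for $d\le7$.
\end{thm}

Let $\nu_n(s)$ be the volume of $\{u\in[0,1]^n : u_1+\dots+u_n\le s\}$. The proof rests on one bound.

\begin{thm}[Theorem \ref{bound}]
Let $R$ be a complete local domain of dimension $d\geq1$ and multiplicity $e$, with $\kappa=\overline\kappa$. Let $J$ be a minimal reduction of $\m$, with tight closure $J^*$, and let $r=\mu(\m/J^*)$. For every integer $n\ge d$ and all real numbers $s$ and $c\ge1$,
\[
1+c^d\bigl(\ehk(R)-1\bigr)\ \ge\ e\bigl(\nu_n(s)-r\,\nu_n(s-c)\bigr).
\]
\end{thm}

For $c=1$ and $n=d$ this is the volume estimate of \cite{WY05,AE13}. The idea of improving such bounds by taking roots of parameters is also not ours. It appears in \cite{AE08}; Celikbas, Dao, Huneke and Zhang \cite{CDHZ12} adjoin roots of successive parameters; and \cite[\S3]{CSA24} combines square roots with an arbitrary fractional power of one element. Our contribution is to take the same fractional power $1/c$ of all $d$ parameters, and to control the loss by restricting $R^{1/q}$ to curves. No extension ring has to be normal, and the resulting bound is strong enough that a crude upper bound for $\ehk(R_{p,d})$ suffices.

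Section \ref{hyp} proves that upper bound, together with the second inequality and the hypersurface case of the conjecture in every dimension. Section \ref{explicit} completes the proof of Theorem \ref{main}. Apart from standard material, we quote only a theorem of Goto and Nakamura (Theorem \ref{GN}) and Euler's series for $m_d$.

\section{Setup and Notation}

\subsection{Reducing to the Case of a Complete Domain}\label{reduce}

Completion does not change $\ehk$, so we take the ring $R$ of Conjecture \ref{conj} to be complete and unmixed. In dimension $1$ the Hilbert-Kunz and Hilbert-Samuel multiplicities agree. Hence $\ehk(R)\ge2=\ehk(R_{p,1})=1+m_1$, which settles that case.

In any dimension, $\ehk(R)=\sum_P\lambda(R_P)\,\ehk(R/P)$, where $P$ runs over the minimal primes. If $\ehk(R)<2$, there is only one such $P$, and $R_P$ is a field. Since $R$ has no embedded primes, it is then a domain.

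\subsection{Minimal Reductions}

For the rest of this section and in Section \ref{shrink}, $R$ is a complete local domain of dimension $d\ge1$ and multiplicity $e$, with $\kappa=\overline\kappa$. Fix a minimal reduction $J=(x_1,\dots,x_d)$ of $\m$. Then $R$ is a finite torsion-free module of rank $e$ over $A=\kappa[[x_1,\dots,x_d]]$. The tight closure $J^*$ consists of those $y$ for which some $w\ne0$ satisfies $wy^q\in J^{[q]}$ for all $q$. Put $r=\mu(\m/J^*)$.

\begin{thm}[{\cite[Theorem 1.2]{GN01}}]\label{GN}
For a parameter ideal $J$ of a complete local domain $R$ of characteristic $p$, we have $\lambda(R/J^*)\le e(J)$. If equality holds, then $R$ is Cohen-Macaulay.
\end{thm}

The last assertion of the next lemma is from \cite{AE08}.

\begin{lemma}\label{minmult}
We have $r\le e-1$. If $r=e-1$, then $\mu(\m)\le d+e-1$ and $\ehk(R)\ge e/2$.
\end{lemma}

\begin{proof}
Theorem \ref{GN} gives $r\le\lambda(\m/J^*)\le e-1$. Suppose $r=e-1$. Then $R$ is Cohen-Macaulay, so $\lambda(R/J)=e$. It follows that $J=J^*$, $\mu(\m)\le d+e-1$ and $\m^2\subseteq J$. Thus $\m^{[q]}/J^{[q]}$ embeds in $\Hom(R/\m^{[q]},R/J^{[q]})$, whose Matlis dual is $\omega/\m^{[q]}\omega$ for the canonical module $\omega$. Therefore
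\[
eq^d=\lambda(R/J^{[q]})\le\lambda(R/\m^{[q]})+\lambda(\omega/\m^{[q]}\omega).
\]
As $\omega$ has rank one, dividing by $q^d$ and taking limits gives $e\le2\ehk(R)$.
\end{proof}

\section{Adding Powers of the Parameters}\label{shrink}

\subsection{The Comparison Inequality}

The following proposition is the heart of the proof. Its first step, $i=1$ below, is a form of the one-element inequality in \cite[\S3.2]{CSA24}, which is deduced there from \cite[Corollary 2.2]{CDHZ12}.

\begin{prop}\label{compare}
For all integers $1\le a\le q$,
\[
\lambda(R/\m^{[q]})-q^d\ \ge\ \lambda\bigl(R/(\m^{[q]},x_1^a,\dots,x_d^a)\bigr)-a^d .
\]
\end{prop}

\begin{proof}
The $R$-module $M_0=R^{1/q}$ is finitely generated of rank $q^d$. Let $\theta_i$ be multiplication by $x_i^{1/q}$, and put $M_i=M_{i-1}/\theta_i^aM_{i-1}$. Since $\kappa$ is perfect, $\mu(M_i)=\lambda(R/(\m^{[q]},x_1^a,\dots,x_i^a))$. It is enough to show, for each $i$, that
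\begin{equation}\label{step}
g:=\mu(M_{i-1})-\mu(M_i)\ \ge\ (q-a)\,a^{i-1}q^{d-i},
\end{equation}
because the right sides add up to $q^d-a^d$.

Choose a prime $P$ with $\dim R/P=1$ that contains $x_j$ for all $j\ne i$. The normalization $V$ of $R/P$ is a discrete valuation ring; call its fraction field $K$. Since $J$ is a reduction of $\m$, we have $\m V=JV=x_iV$.

We first bound $\rho=\dim_K M_{i-1}\otimes_RK$. The dimension of $M_0\otimes_RK$ is at least the rank $q^d$. For $j<i$, the operator $\theta_j^q=x_j$ vanishes on $M_{j-1}\otimes_RK$, so the Jordan blocks of $\theta_j$ have size at most $q$. The cokernel of $\theta_j^a$ therefore retains at least the fraction $a/q$ of each block. Hence $\rho\ge(a/q)^{i-1}q^d$.

Now let $L$ be $M_{i-1}\otimes_RV$ modulo torsion, a free $V$-module of rank $\rho$. On $L$ the map $\theta_i$ is injective, because $\theta_i^q=x_i$. So the modules $\theta_i^jL/\theta_i^{j+1}L$ all have the same length, and
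\[
\lambda_V(\theta_i^aL/x_iL)=(1-a/q)\,\lambda_V(L/x_iL)=(1-a/q)\,\rho\,\lambda_V(V/x_iV).
\]
On the other hand, $g$ is the dimension of the image of $\theta_i^aM_{i-1}$ in $M_{i-1}/\m M_{i-1}$. As $\m L=x_iL$, the $V/x_iV$-module $\theta_i^aL/x_iL$ is generated by $g$ elements. Comparing lengths gives $g\ge(1-a/q)\rho$, and \eqref{step} follows.
\end{proof}

\subsection{Bounds Involving $\nu_n$}

We now apply the volume argument of \cite{WY05,AE13} to the right side of Proposition \ref{compare}.

\begin{thm}\label{bound}
For every integer $n\ge d$ and all real numbers $s$ and $c\ge1$,
\begin{equation}\label{B}
1+c^d\bigl(\ehk(R)-1\bigr)\ \ge\ e\bigl(\nu_n(s)-r\,\nu_n(s-c)\bigr).
\end{equation}
\end{thm}

\begin{proof}
Since $\nu_{n+1}(s)=\int_0^1\nu_n(s-u)\,du$, the statement for $n+1$ follows from that for $n$ by averaging over $s$. So let $n=d$. For large $q$ put $a=\lfloor q/c\rfloor$ and $I=(x_1^a,\dots,x_d^a)\supseteq J^{[q]}$. Write $G(\ell)=\lambda(R/(I+J^\ell))$, where $J^\ell=R$ for $\ell\le0$.

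There are $A$-linear maps $A^e\to R$ and $R\to A^e$ whose cokernels have dimension less than $d$. Thus $G(\ell)$ is $e$ times the corresponding colength in $A$, up to an error $O(a^{d-1})$. Counting monomials, we find that
\begin{equation}\label{count}
G(\ell)/a^d\to e\,\nu_d(t)\qquad\text{whenever }\ell/a\to t .
\end{equation}

Write $\m=J^*+(y_1,\dots,y_r)$. The image of $(J^*)^{[q]}$ in $R/I$ has a bounded number of generators and is killed by a fixed $w\ne0$, so its length is $O(a^{d-1})$. Choose $\ell_0$ with $\m^q\subseteq J^{q-\ell_0}$ for all $q$. Then the image of $y_j^q$ in $R/(I+J^\ell)$ is killed by $I+J^{\ell-q+\ell_0}$. Consequently
\[
\lambda\bigl(R/(\m^{[q]}+I)\bigr)\ \ge\ G(\ell)-r\,G(\ell-q+\ell_0)-O(a^{d-1}).
\]
Take $\ell=\lfloor sa\rfloor$, substitute this into Proposition \ref{compare}, and divide by $a^d$. Since $q/a\to c$, \eqref{count} gives \eqref{B} in the limit.
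\end{proof}

\section{Hypersurfaces}\label{hyp}

In this section $p>2$, $\kappa=\overline\kappa$, and $S=\kappa[[x_0,\dots,x_d]]$ is a power series ring with maximal ideal $\n$. Put $\Lambda=S/\n^{[q]}$ and
\[
Q_d=x_0^2+x_1^2+\dots+x_d^2,\qquad C_d=x_0^3+x_1^2+\dots+x_d^2 .
\]

\subsection{The $\varphi_f$ Function}

For $0\ne f\in\n$ write $h(f)=\ehk(S/fS)$. Following Monsky and Teixeira \cite{MT04}, set
\[
\varphi_f(a/q)=q^{-d-1}\lambda(\Lambda/f^a\Lambda)\qquad(0\le a\le q).
\]
This depends only on $a/q$, because Frobenius is flat on $S$. The lengths $\lambda(f^a\Lambda/f^{a+1}\Lambda)$ are nonincreasing in $a$, and the first is $O(q^d)$. So $\varphi_f$ is Lipschitz and extends continuously to $[0,1]$. It is unchanged by automorphisms of $S$ and by multiplying $f$ by a unit, and $h(f)=\lim_q q\,\varphi_f(1/q)$.

The next formula is well known; compare \cite{HM93,Mon08}. We will use it together with the fact that a linear change of variables takes $Q_{d+2}$ to $Q_d+uv$ and $C_{d+2}$ to $C_d+uv$.

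\begin{lemma}\label{uv}
If $u,v$ are new variables, then $h(f+uv)=2\int_0^1\varphi_f(t)\,dt$.
\end{lemma}

\begin{proof}
The ring $\Lambda[u,v]/(f+uv)$ is free over $\Lambda$ on $1$ and the positive powers of $u$ and of $v$. Grade it by $\deg u=1$ and $\deg v=-1$. Modulo $(u^q,v^q)$, the component of degree $i$ becomes $\Lambda/f^{q-|i|}\Lambda$ if $|i|<q$, and zero otherwise. The total length is $q^{d+1}\bigl(1+2\sum_{a=1}^{q-1}\varphi_f(a/q)\bigr)$. Divide by $q^{d+2}$ and let $q\to\infty$.
\end{proof}

\subsection{Bounds for the Quadric}

Define $\eps_2=1/2$, $\eps_3=1/3$ and $\eps_{d+2}=\eps_d/2$.

\begin{prop}\label{quadric}
For every $d\ge2$ we have $1+m_d\le\ehk(R_{p,d})\le1+\eps_d$.
\end{prop}

\begin{proof}
Write $Q=Q_d$, $\delta_d=h(Q)-1$ and $\lambda(\Lambda/Q\Lambda)=q^d+b$, so that $b/q^d\to\delta_d$. Let $T=S/(x_1^q,\dots,x_d^q)$ and $B=T/QT$. The ring $B$ is graded, with basis the $2q^d$ monomials $x_0^{a_0}\cdots x_d^{a_d}$ in which $a_0<2$ and $a_1,\dots,a_d<q$. Since $B/x_0^qB=\Lambda/Q\Lambda$, we have $\lambda(x_0^qB)=q^d-b$.

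\medskip
\emph{Upper bound.} In $T$ we have $Q^q=x_0^{2q}$, a nonzerodivisor. So multiplication by $Q^{q-1}$ embeds $B$ in $T/Q^qT$, and multiplication by $x_0^q$ embeds $\Lambda$ there. These maps carry $x_0^qB$ and $Q^{q-1}\Lambda$ onto the same ideal. Hence $\lambda(Q^{q-1}\Lambda)=q^d-b$. (This is the relation between $\ehk$ and the $F$-signature of a double point \cite{WY04}.)

The $q$ lengths $\lambda(Q^a\Lambda/Q^{a+1}\Lambda)$, $0\le a<q$, therefore lie between $q^d-b$ and $q^d+b$. Their sum is $q^{d+1}$. Summing from either end gives $\lambda(\Lambda/Q^a\Lambda)\le aq^d+b\min(a,q-a)$, and in the limit
\[
\varphi_Q(t)\le t+\delta_d\min(t,1-t).
\]
By Lemma \ref{uv}, $\delta_{d+2}\le\delta_d/2$. The same lemma gives $\delta_2=1/2$ and $\delta_3=1/3$, because
\begin{equation}\label{base}
\varphi_{Q_0}(t)=\min(2t,1),\qquad \varphi_{Q_1}(t)=\varphi_{x_0x_1}(t)=1-(1-t)^2 .
\end{equation}

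\emph{Lower bound.} Multiplication by $x_0^q$ on $B$ has degree $q$, square zero and rank $q^d-b$. Its homology $H$ thus has dimension $2b$. If $\rho_j$ is its rank on $B_j$, then $\dim B_j=\dim H_j+\rho_j+\rho_{j-q}$. The function $\sigma(t)=\sgn\cos\pi(t-d/2)$ satisfies $\sigma(t+1)=-\sigma(t)$, so
\[
\sum_j\sigma(j/q)\dim B_j=\sum_j\sigma(j/q)\dim H_j\le2b .
\]
Divided by $2q^d$, the left side is a Riemann sum over the monomial basis. We obtain
\[
\delta_d\ \ge\ \int_{[0,1]^d}\sigma(u_1+\dots+u_d)\,du .
\]
To evaluate the integral, put $\gamma_k=\int_{-1/2}^{1/2}\exp\bigl((2k+1)\pi iu\bigr)\,du=\frac{2(-1)^k}{(2k+1)\pi}$. The Fourier series
\[
\sigma(t)=2\sum_{k\ge0}\gamma_k\cos\bigl((2k+1)\pi(t-d/2)\bigr)
\]
has uniformly bounded partial sums. Termwise integration gives $2\sum_{k\ge0}\gamma_k^{d+1}$. This is Euler's series for $m_d$, which comes from the partial fraction expansion of $\sec x+\tan x$; see \cite{Elk03}.
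\end{proof}

\subsection{The Case of Equality}

The next result is due to Enescu and Shimomoto \cite{ES05} and, for strictness, to Castillo-Rey \cite{CR25}. We follow them in deforming to $Q_d$ and $C_d$, and then use Lemma \ref{uv} to separate these two.

\begin{prop}\label{strict}
If $d\ge2$, $0\ne f\in\n^2$ and $S/fS\not\cong R_{p,d}$, then $h(f)>h(Q_d)$.
\end{prop}

\begin{proof}
We use the splitting lemma, valid for $p>2$, in two forms. A series in $\n^2$ with nondegenerate quadratic part becomes $Q_d$ after a change of variables. If instead the quadratic part is a nondegenerate form in $x_1,\dots,x_d$ and the coefficient of $x_0^3$ is nonzero, the series becomes $wx_0^3+x_1^2+\dots+x_d^2$ with $w$ a unit. Rescaling $x_1,\dots,x_d$ by $\sqrt w$ then gives $wC_d$.

Fix $g\in\n^2$ and $a/q$. By semicontinuity of the rank of $(f+\tau g)^a$ on $\Lambda$,
\begin{equation}\label{semi}
\varphi_f(a/q)\ge\varphi_{f+\tau g}(a/q)\qquad\text{for all but finitely many }\tau\in\kappa .
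\end{equation}
The quadratic part of $f$ is degenerate, so we may assume that it does not involve $x_0$. Then $f+\tau C_d$ is of the second kind for general $\tau$, and \eqref{semi} gives $\varphi_f\ge\varphi_{C_d}$. Hence $h(f)\ge h(C_d)$. The same argument applied to $C_d+\tau Q_d$ gives $\varphi_{C_d}\ge\varphi_{Q_d}$ for every $d\ge0$.

By continuity and Lemma \ref{uv}, we now have the implications
\[
\varphi_{C_d}\ne\varphi_{Q_d}\ \Longrightarrow\ h(C_{d+2})>h(Q_{d+2})\ \Longrightarrow\ \varphi_{C_{d+2}}\ne\varphi_{Q_{d+2}} .
\]
It remains to start the induction at $d=0$ and $d=1$, using \eqref{base}. For $d=0$ we have $\varphi_{C_0}(t)=\min(3t,1)$. For $d=1$, give $x_0,x_1$ the degrees $2,3$. Then $C_1$ has degree $6$, and $\Lambda$ vanishes in degrees at least $5q$. So $\varphi_{C_1}(5/6)=1>\varphi_{Q_1}(5/6)$.
\end{proof}

\section{Explicit Bounds and the Result up to Dimension 7}\label{explicit}

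Let $R$ be as in Conjecture \ref{conj}, complete and of dimension $d\ge2$. The second inequality of the conjecture is part of Proposition \ref{quadric}. To prove the rest, we assume that $\ehk(R)\le\ehk(R_{p,d})$ and show that $R\cong R_{p,d}$. By Proposition \ref{quadric},
\begin{equation}\label{small}
\ehk(R)\le1+\eps_d\le3/2,
\end{equation}
so $R$ is a domain by Section \ref{reduce}.

\subsection{Special Values of $e$ and $r$}\label{special}

Since $R$ is not regular, Lemma \ref{minmult} shows that $e\ge2$. If $r=0$, then \eqref{B} with $c=1$ and $s=n=d$ gives $\ehk(R)\ge e$, contradicting \eqref{small}. So if $e=2$, then $r=1$, and $R$ is a hypersurface by Lemma \ref{minmult}. In that case $R\cong R_{p,d}$ by Proposition \ref{strict}.

It remains to rule out $e\ge3$. If $d=2$, then \eqref{B} with $c=1$, $n=2$, $s=1+1/e$ and $r\le e-1$ gives $\ehk(R)\ge(e+1)/2\ge2$. If $d\ge3$ and $r=e-1$, then Lemma \ref{minmult} gives $\ehk(R)\ge3/2>1+\eps_d$. Both contradict \eqref{small}. We are left with
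\[
d\ge3,\qquad e\ge3,\qquad r\le e-2 .
\]

\subsection{The Remaining Cases}

Let $3\le d\le7$ and take $n=7$. By inclusion-exclusion,
\[
N(s):=7!\,\nu_7(s)=\sum_{0\le j\le s}(-1)^j\binom7j(s-j)^7 .
\]
Suppose that $\alpha\le N(s)$ and $\beta\ge N(s-c)$. Then \eqref{B} and \eqref{small} give
\begin{equation}\label{test}
E(e):=e\bigl(\alpha-(e-2)\beta\bigr)\ \le\ U(c):=5040\Bigl(1+\max_{3\le d\le7}c^d\eps_d\Bigr).
\end{equation}
The numbers $\eps_3,\dots,\eps_7$ are $\frac13,\frac14,\frac16,\frac18,\frac1{12}$. The maximum is therefore attained at $d=3$ when $c\le4/3$, and at $d=7$ when $c\ge3/2$. The values of $N$ that we need are
\begin{gather*}
N(0)=0,\quad N(1)=1,\quad N(2)=121,\quad N(3)=1312,\quad N(\tfrac72)=2520,\quad N(4)=3728,\\
N(\tfrac32)=\tfrac{2180}{128}<18,\qquad N(\tfrac73)=\tfrac{708876}{2187}<325,\qquad N(\tfrac{11}3)=\tfrac{6443252}{2187}>2946 .
\end{gather*}

\begin{center}
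\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
range of $e$ & $(c,s)$ & $\alpha$ & $\beta$ & $E$ at the endpoints & $\lceil U(c)\rceil$\\
\hline\hline
$3$ & $(1,4)$ & 3728 & 1312 & 7248 & 6720\\
$[4,7]$ & $(4/3,11/3)$ & 2946 & 325 & 9184,\ \ 9247 & 9023\\
$[8,11]$ & $(3/2,7/2)$ & 2520 & 121 & 14352,\ \ 15741 & 12217\\
$[12,50]$ & $(3/2,3)$ & 1312 & 18 & 13584,\ \ 22400 & 12217\\
$[50,500]$ & $(2,3)$ & 1312 & 1 & 63200,\ \ 407000 & 58800\\
$[500,\infty)$ & $(2,2)$ & 121 & 0 & 60500 & 58800\\
\hline
\end{tabular}

\medskip
Table 1
\end{center}

As in \cite{AE13,CSA24}, checking endpoints is enough, since $E$ is concave in $e$; in the last row it is increasing. Table 1 thus contradicts \eqref{test} for every $e\ge3$, and Theorem \ref{main} is proved. \qed

\section{Conclusion}

\subsection{Higher Dimensions}

Everything through Section \ref{special} holds in all dimensions, so a further dimension needs only a further table. In dimension $8$, partial results are reported in \cite{CSA24}.\footnote{The introduction of \cite{PSSY25} describes the conjecture as known through dimension $8$. As far as we can tell, the papers cited there stop at $7$, as does the list in \cite{CRM26}.}

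\begin{thm}
Conjecture \ref{conj} is true for $d=8$.
\end{thm}

\begin{proof}
Repeat the last argument with $n=8$ and $\eps_8=1/16$. Now
\[
N(s)=\sum_{0\le j\le s}(-1)^j\binom8j(s-j)^8,\qquad U(c)=40320+2520\,c^8 ,
\]
and Table 2 shows that $E(e)>U(c)$ for a suitable $(c,s)$ whenever $e\ge3$.
\end{proof}

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
range of $e$ & $(c,s)$ & $\alpha$ & $\beta$ & $E$ at the endpoints & $\lceil U(c)\rceil$\\
\hline\hline
$[3,4]$ & $(1,4)$ & 20160 & 4541 & 46857,\ \ 44312 & 42840\\
$[5,7]$ & $(4/3,4)$ & 20160 & 2082 & 69570,\ \ 68250 & 65492\\
$[8,12]$ & $(4/3,11/3)$ & 13879 & 799 & 72680,\ \ 70668 & 65492\\
$[13,30]$ & $(3/2,7/2)$ & 11029 & 248 & 107913,\ \ 122550 & 104905\\
$[30,100]$ & $(3/2,3)$ & 4541 & 26 & 114390,\ \ 199300 & 104905\\
$[100,300]$ & $(2,7/2)$ & 11029 & 26 & 848100,\ \ 984300 & 685440\\
$[300,3000]$ & $(2,3)$ & 4541 & 1 & 1272900,\ \ 4629000 & 685440\\
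$[3000,\infty)$ & $(2,2)$ & 248 & 0 & 744000 & 685440\\
\hline
\end{tabular}

\medskip
Table 2
\end{center}

\begin{thebibliography}{CDHZ12}

\bibitem[AE08]{AE08} I.~M. Aberbach and F.~Enescu. Lower bounds for Hilbert-Kunz multiplicities in local rings of fixed dimension. \emph{Michigan Math. J.}, 57:1--16, 2008.

\bibitem[AE13]{AE13} I.~M. Aberbach and F.~Enescu. New estimates of Hilbert-Kunz multiplicities for local rings of fixed dimension. \emph{Nagoya Math. J.}, 212:59--85, 2013.

\bibitem[CDHZ12]{CDHZ12} O.~Celikbas, H.~Dao, C.~Huneke, and Y.~Zhang. Bounds on the Hilbert-Kunz multiplicity. \emph{Nagoya Math. J.}, 205:149--165, 2012.

\bibitem[CR25]{CR25} J.~Castillo-Rey. Strong Watanabe-Yoshida conjecture for complete intersections. arXiv:2506.09019, 2025.

\bibitem[CRM26]{CRM26} J.~Castillo-Rey and B.~Mudrak. Bounds for $F$-invariants via essential deformations. arXiv:2612.21180, 2026.

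\bibitem[CSA24]{CSA24} N.~O. Cox-Steib and I.~M. Aberbach. Bounds for the Hilbert-Kunz multiplicity of singular rings. arXiv:2402.05822, 2024.

\bibitem[Elk03]{Elk03} N.~D. Elkies. On the sums $\sum_{k=-\infty}^{\infty}(4k+1)^{-n}$. \emph{Amer. Math. Monthly}, 110:561--573, 2003.

\bibitem[ES05]{ES05} F.~Enescu and K.~Shimomoto. On the upper semi-continuity of the Hilbert-Kunz multiplicity. \emph{J. Algebra}, 285:222--237, 2005.

\bibitem[GM10]{GM10} I.~M. Gessel and P.~Monsky. The limit as $p\to\infty$ of the Hilbert-Kunz multiplicity of $\sum x_i^{d_i}$. arXiv:1007.2004, 2010.

\bibitem[GN01]{GN01} S.~Goto and Y.~Nakamura. Multiplicity and tight closures of parameters. \emph{J. Algebra}, 244:302--311, 2001.

\bibitem[HM93]{HM93} C.~Han and P.~Monsky. Some surprising Hilbert-Kunz functions. \emph{Math. Z.}, 214:119--135, 1993.

\bibitem[Kah25]{Kah25} Y.~Kahane. A proof of a conjecture of Watanabe-Yoshida via Ehrhart theory. arXiv:2512.20442, 2025.

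\bibitem[Men25]{Men25} C.~Meng. Analysis in Hilbert-Kunz theory. Preprint, 2025.

\bibitem[Mon83]{Mon83} P.~Monsky. The Hilbert-Kunz function. \emph{Math. Ann.}, 263:43--49, 1983.

\bibitem[Mon08]{Mon08} P.~Monsky. Rationality of Hilbert-Kunz multiplicities: a likely counterexample. \emph{Michigan Math. J.}, 57:605--613, 2008.

\bibitem[MT04]{MT04} P.~Monsky and P.~Teixeira. $p$-Fractals and power series I. \emph{J. Algebra}, 280:505--536, 2004.

\bibitem[PSSY25]{PSSY25} I.~Pak, B.~Shapiro, I.~Smirnov, and K.~Yoshida. Hilbert-Kunz multiplicity of quadrics via Ehrhart theory. arXiv:2508.17915, 2025.

\bibitem[Tri23]{Tri23} V.~Trivedi. The Hilbert-Kunz density functions of quadric hypersurfaces. \emph{Adv. Math.}, 430:109207, 2023.

\bibitem[WY00]{WY00} K.~Watanabe and K.~Yoshida. Hilbert-Kunz multiplicity and an inequality between multiplicity and colength. \emph{J. Algebra}, 230:295--317, 2000.

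\bibitem[WY04]{WY04} K.~Watanabe and K.~Yoshida. Minimal relative Hilbert-Kunz multiplicity. \emph{Illinois J. Math.}, 48:273--294, 2004.

\bibitem[WY05]{WY05} K.~Watanabe and K.~Yoshida. Hilbert-Kunz multiplicity of three-dimensional local rings. \emph{Nagoya Math. J.}, 177:47--75, 2005.

\end{thebibliography}

\end{document}
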